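\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\I}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\def\<{\langle}\def\>{\rangle}

\title{Superprocesses in Turbulent Flows:\\
Persistence, Rescaled Limits and Carrying Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a critical superprocess carried by a Gaussian velocity field which is
white in time and may have eddies of all sizes. For every incompressible field
and every isotropic field, we prove that the population persists if and only if
an explicit integral of the velocity spectrum converges, and we find all
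translation invariant equilibria of finite intensity. The classical critical
dimension is not preserved: a flow can produce persistence in the plane, and
local extinction in any dimension. For isotropic fields of roughness
$\xi\in(0,2)$, the rescaled process converges to a member of a two-parameter
family of self-similar diffusions, which replace super Brownian motion. These are
purely atomic at strong compressibility and have dimension $2-\xi$ at weak
compressibility. The dimension leaves the value $2-\xi$ strictly between the two
known phase transitions of the flow.
\end{abstract}

\section{Introduction}

Let $M(\R^d)$ be the space of finite measures on $\R^d$ with the weak topology,
and let $\<f,\mu\>=\int f\,d\mu$. Fix constants $c>0$ and $\sigma>0$. Let $F$ be
an even measure on $\R^d\setminus\{0\}$ with values in the real symmetric
non-negative definite $d\times d$ matrices, such that
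$\int|k|^n\tr F(dk)<\infty$ for all $n\ge2$. The mass of $F$ near the origin may
be infinite. Put
\begin{equation}\label{1.1}
S(z)=\int(1-\cos k\cdot z)F(dk),\qquad \varrho(x,y)=S(x)+S(y)-S(x-y).
\end{equation}
Let $V(x,t)$ be the centered Gaussian vector field which is a Brownian motion in
$t$ with spatial covariance $\varrho$. It is smooth and has stationary increments
in $x$. This is the velocity field of Kraichnan (1968). Consider particles moving
by
\begin{equation}\label{1.2}
dx_i(t)=c\,dB_i(t)+V(x_i(t),dt)+b(x_i(t))\,dt,
\end{equation}
where the $B_i$ are independent Brownian motions, independent of $V$, and $b$ is
specified below. For one $B_i$, equation \eqref{1.2} generates a flow of
diffeomorphisms $\varphi_{s,t}$; see Kunita (1990, Chapter 4). Set
$K_{s,t}f(x)=\E[f(\varphi_{s,t}(x))|V]$. Given $V$, let $X$ be the
Dawson--Watanabe superprocess with motion $K$ and branching density $\sigma$;
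see Dawson and Perkins (1991). That is,
\begin{equation}\label{1.3}
\E[e^{-\<\phi,X_t\>}|V,X_s]=e^{-\<v_{s,t},X_s\>},\qquad
v_{s,t}+\frac\sigma2\int_s^tK_{s,r}v_{r,t}^2\,dr=K_{s,t}\phi .
\end{equation}
Infinite initial measures are treated by superposition. Since $V$ has independent
increments in time, $X$ is a Markov process. Its generator is
\begin{align}\label{1.4}
\mathcal LG(\mu)={}&\int\Big[\Big(\frac{c^2}2I+S\Big):\nabla^2+b\cdot\nabla\Big]
\frac{\delta G}{\delta\mu(x)}\,\mu(dx)
+\frac\sigma2\int\frac{\delta^2G}{\delta\mu(x)^2}\,\mu(dx)\nonumber\\
&+\frac12\iint\varrho(x,y):\nabla_x\nabla_y
\frac{\delta^2G}{\delta\mu(x)\delta\mu(y)}\,\mu(dx)\mu(dy).
\end{align}
We call $X$ a {\it superprocess with dependent spatial motion (SDSM)}.

If $F$ is finite, one can instead take $b=0$ and use the stationary field with
covariance $\rho(z)=\int\cos(k\cdot z)F(dk)$. We refer to this as the
{\it ordinary} SDSM. If $F$ is infinite, only velocity differences exist, so the
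origin has to be attached to a fluid particle. Attaching it to the particle which
starts at the origin gives $b=0$. We use this for finite populations. Attaching
it to the particle which arrives at the origin makes the stochastic integral a
backward one, and gives $b=\dv S$. We use this for homogeneous populations. By
Lemma \ref{l2.2}, it preserves translation invariance and, for finite $F$,
reproduces the one-dimensional distributions of the ordinary SDSM. The two
choices agree for incompressible fields.

The SDSM was introduced by Wang (1998) and by Dawson, Li and Wang (2001); see
also Skoulakis and Adler (2001). A basic question is how the common flow changes
the population at large scales. Without a flow, the process started from Lebesgue
measure dies out locally if $d\le2$ and persists if $d\ge3$ (Dawson, 1977), and
its carrying dimension is $d\wedge2$ (Dawson and Hochberg, 1979). Xiong (2004)
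obtained the same dichotomy for a class of flows with bounded coefficients. For
$d=1$ and decaying $\rho$, Dawson, Li and Wang (2001) showed that the rescaled
SDSM converges to super Brownian motion. Dawson, Li and Zhou (2004) obtained a
coalescing limit when $c=0$. Young, Roberts and Stuhne (2001), who used a model
of this type for plankton, also found that clustering in the plane withstands
stirring. Thus, for $c>0$, the flow has had no qualitative effect in the known
results. Persistence in an environment acting on the branching is a different
problem; see Chen, Ren and Zhao (2026) and Hong, Xiong and Xu (2026).

We show that a flow with eddies of all sizes changes the critical dimension, the
rescaled limit and the carrying dimension. Define $\Gamma(dk)=k\cdot F(dk)k$ and
\begin{equation}\label{1.5}
\kappa(r)=c^2I+\int(1\wedge r^2|k|^2)F(dk),\qquad
\gamma(r)=\Gamma(\{|k|\le1/r\}).
\end{equation}
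The matrix $\kappa(r)$ is the eddy diffusivity at scale $r$, and $\gamma(r)$
measures the compression by larger eddies. We consider three classes of flows:
\begin{itemize}
\item[(A)] {\it incompressible:} $\Gamma=0$, with no rotational symmetry assumed;
\item[(B)] {\it isotropic:} $S(Oz)=OS(z)O^T$ for all orthogonal $O$, with any
compressibility;
\item[(C)] $F$ is finite and has a density, as in Dawson, Li and Wang (2001).
\end{itemize}
Our main result is that, in each class, {\it the SDSM persists if and only if}
\begin{equation}\label{1.6}
\I:=\int_1^\infty\frac{r^{-d}+\gamma(r)}{(\det\kappa(r))^{1/d}}\;r\,dr<\infty .
\end{equation}
The term $r^{-d}$ comes from branching and the term $\gamma(r)$ from compression.
For example, a planar isotropic incompressible flow with
$\kappa(r)\asymp(\log r)^\alpha I$ gives persistence exactly when $\alpha>1$. For
a planar shear flow of the same growth the condition is $\alpha>2$. On the other
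hand, an isotropic flow with infinite $F$ and a fixed positive proportion of
potential modes causes local extinction in every dimension.

Section 2 introduces a backward dual process, and section 3 analyzes the
separation of two particles. In section 4 we prove the criterion \eqref{1.6} and
classify the equilibria. In section 5 we prove that the rescaled SDSM in an
isotropic flow of roughness $\xi\in(0,2)$ has a limit which depends on the flow
only through $\xi$ and one further index $D$. Section 6 concerns the states of
this limit. They are purely atomic exactly when $D\le0$. Their dimension is
$2-\xi$ for $D\ge2-\xi-\epsilon_0$ with some $\epsilon_0>0$, and it tends to zero
as $D\downarrow0$. The values $D=0$ and $D=2-\xi$ are the two phase transitions of
rough Kraichnan flows, found by Gaw\c edzki and Vergassola (2000), E and
Vanden-Eijnden (2000) and Le Jan and Raimond (2002). The superprocess therefore
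has a further transition strictly between them. We do not determine its location.
We also leave open the persistence problem for flows outside (A), (B) and (C).

Notation: $\lambda$ is Lebesgue measure, $\hat f(k)=\int e^{-ik\cdot x}f(x)dx$,
and $[h,\mu]=\iint h(x-y)\mu(dx)\mu(dy)$. A density is identified with its
measure, so that $[h,f]\le\|h\|_1\|f\|_2^2$. We put
\[
A=c^2I+S,\qquad Lf=A:\nabla^2f,\qquad
L^*f=\sum_{i,j}\partial_i\partial_j(A_{ij}f).
\]
When $b=0$, the operator $L$ generates the difference of two particles. This
diffusion is conservative. Let $P_t$ be its semigroup, $p_t$ its transition
density, and $P_t^*h(z)=\int h(y)p_t(y,z)dy$. The letter $C$ denotes constants,
and $f\asymp g$ means that $f/g$ is bounded away from zero and infinity.

\section{Backward dual processes}

In sections 2--4 we take $b=\dv S$ and define $V$ for all real times. Fix a smooth
compactly supported $\phi\ge0$ and put
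\[
u_t=K_{-t,0}\phi,\qquad v_t=v_{-t,0},\qquad U_t=\int u_t\,dx,\qquad
N_t=\int v_t\,dx .
\]
If $X_0$ is independent of $V$, then \eqref{1.3} gives
\begin{equation}\label{2.1}
\E e^{-\<\phi,X_t\>}=\E e^{-\<v_t,X_0\>}.
\end{equation}

Let $\psi_t=\varphi_{-t,0}^{-1}$ and $J_t=\det\nabla\psi_t$. The It\^o correction
in the equation of an inverse flow (Kunita, 1990, Chapter 4) is
$\dv_x\varrho(x,y)|_{y=x}=\dv S(x)$, and it cancels $b$. Hence
\begin{equation}\label{2.2}
d\psi_t=c\,d\tilde B_t+\tilde V(\psi_t,dt),\qquad
dJ_t=J_t\,\dv\tilde V(\psi_t,dt),
\end{equation}
where $\tilde B,\tilde V$ are the time reversals of $B,V$. There is no drift in
the second equation, because $(\dv V)^2$ and $\tr(\nabla V)^2$ have the same mean
$\Gamma(\R^d)$ at time one. For $\mu\in M(\R^d)$ define $\mu_t$ by
\[
\<f,\mu_t\>=\int\E[J_t(y)f(\psi_t(y))|V]\,\mu(dy).
\]
A change of variables shows that $\mu_t=u_t$ when $\mu=\phi$.

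\begin{lemma}\label{l2.1}
The process $U_t$ is a continuous martingale. If $h\in C^2(\R^d)$ and its first
two derivatives grow at most polynomially, then
$[h,u_t]-\int_0^t[L^*h,u_s]ds$ is a continuous martingale. In particular,
\begin{equation}\label{2.3}
\<U\>_t=\int_0^tds\int|\hat u_s(k)|^2\,\Gamma(dk).
\end{equation}
Moreover, for $\mu\in M(\R^d)$ and Borel $h\ge0$,
\begin{equation}\label{2.4}
\E[h,\mu_t]=[P_t^*h,\mu].
\end{equation}
\end{lemma}

\begin{proof}
Take two solutions $(\psi,J)$ and $(\psi',J')$ of \eqref{2.2}, started from $y$
and $y'$, with the same field and independent Brownian motions. Put
$Z=\psi-\psi'$. By \eqref{1.1},
\[
d\<Z\>=2A(Z)dt,\qquad \frac{d\<J,Z\>}J=\frac{d\<J',Z\>}{J'}=\dv A(Z)dt,\qquad
\frac{d\<J,J'\>}{JJ'}=L^*1(Z)dt,
\]
where $L^*1(z)=\int\cos(k\cdot z)\Gamma(dk)$. So $JJ'h(Z)$ has drift
$JJ'L^*h(Z)$. The suprema of $J$, $J'$ and $|Z|$ over bounded time intervals have
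all moments. We may therefore condition on $V$ and integrate in $y,y'$. This gives
the martingales, and $h=1$ gives \eqref{2.3}. The same calculation identifies
$\E[J_tJ_t'h(Z_t)]$ with the Feynman--Kac semigroup of $L^*$. This semigroup is
adjoint to $P_t$, as one sees by killing both outside a ball and letting the ball
grow. Hence \eqref{2.4} holds.
\end{proof}

Let $\Phi(z)=\int\phi(x+z)\phi(x)dx$ and $w_t=P_t\Phi$. By \eqref{2.4} we have
$w_t(z)=\E\int u_t(x+z)u_t(x)dx$, and so
\begin{equation}\label{2.5}
\hat w_t=\E|\hat u_t|^2,\qquad w_t(0)=\E\|u_t\|_2^2.
\end{equation}

\begin{lemma}\label{l2.2}
Modulo translations, the law of $v_t$ is unchanged when $\phi$ is translated, and
the law of $(\delta_y)_t$ does not depend on $y$. If $F$ is finite, then modulo
translations $v_t$ has the same law as for the ordinary SDSM. Consequently, if
$X_0$ has a translation invariant law, so has $X_t$, and for finite $F$ this is
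the law of the ordinary SDSM at time $t$.
\end{lemma}

\begin{proof}
Solve $dy_t=\tilde V(y_t,dt)$ with $y_0=y$, and put
$\tilde V'(x,dt)=\tilde V(x+y_t,dt)-\tilde V(y_t,dt)$. This field has bracket
$\varrho(x,x')dt$, so it has the law of $\tilde V$. Its flow \eqref{2.2} is
$\psi_t(\cdot+y)-y_t$. Since $y_t$ is a function of $V$ alone, the solution of
\eqref{1.3} for the new field and the datum $\phi(\cdot+y)$ is $v_t(\cdot+y_t)$.
Likewise, the new $(\delta_0)_t$ is a translate of $(\delta_y)_t$. For the
ordinary SDSM the inverse flow also has no drift, because $\dv\rho(0)=0$. The same
recentering turns the stationary field into a copy of $\tilde V$. The last
assertion now follows from \eqref{2.1}.
\end{proof}

\begin{lemma}\label{l2.3}
The process $N_t$ is a supermartingale, $N_t\le U_t$, and $N_t$ converges in
probability to a limit $N_\infty$. The function $e(t)=\E\|v_t\|_2^2$ is
non-increasing and integrable on $[0,\infty)$.
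\end{lemma}

\begin{proof}
By \eqref{1.3} we have $0\le v_t\le K_{-t,-s}v_s$ for $s\le t$. The kernel
$K_{-t,-s}$ is independent of the field on $[-s,0]$. Also
$\E\int K_{-t,-s}f\,dx=\int f\,dx$, since $\E J_{t-s}=1$. This gives the first
assertions. Together with $v_t^2\le K_{-t,-s}v_s^2$ it gives the monotonicity of
$e$. Integrating \eqref{1.3} yields $\frac\sigma2\int_0^te(s)ds=N_0-\E N_t$.
\end{proof}

\section{Two-point motions}

This section relates the integral $\I$ to the operator $L$. Call the flow
{\it balanced} if there is a smooth function $m\asymp1$ with $\dv(mA)=0$. In that
case $L$ is symmetric in $L^2(m\,dz)$, with Dirichlet form
$\cE(f)=\int m\nabla f\cdot A\nabla f\,dz$, and $P_t^*(mh)=mP_th$. An
incompressible flow is balanced with $m=1$.

In case (B), $\kappa(r)$ is a multiple of $I$ and we treat it as a scalar. For
$|z|=r$, let $a_L(r)$ and $a_N(r)$ be the eigenvalues of $A(z)$ along $z$ and
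orthogonal to $z$. Terms containing $a_N$ are omitted when $d=1$. Put
\begin{equation}\label{3.1}
\ell(r)=\exp\Big\{(d-1)\int_0^r\frac{a_N(s)-a_L(s)}{s\,a_L(s)}\,ds\Big\},
\qquad m=\frac\ell{a_L}.
\end{equation}
Then $\dv(mA)=0$, and hence $L^*(mh)=mLh$.

\begin{lemma}\label{l3.1}
Assume {\rm(B)}. Then $a_L\le2\kappa$, $a_N\asymp a_L$ and $|r\ell'|\le C_0\ell$
for a constant $C_0$. If $\int_1^\infty r\gamma(r)\kappa(r)^{-1}dr<\infty$, then
the flow is balanced, and $L$ is transient if and only if $\I<\infty$.
\end{lemma}

\begin{proof}
The bound $A(z)\le2\kappa(|z|)$ holds for every flow. If $d=1$, then $\ell=1$ and
$\kappa'=2r\gamma$. So the integral is finite only when $\kappa$ is bounded, and
then $m\asymp1$, $L$ is recurrent and $\I=\infty$.

Let $d\ge2$. In polar coordinates $k=q\omega$, with $d\omega$ the uniform
distribution on the sphere,
\[
F(dk)=[\omega\omega^TF_p(dq)+(I-\omega\omega^T)F_s(dq)]\,d\omega
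\]
for two measures $F_p,F_s$. Put
$f_j(s)=\int\omega_j^2(1-\cos s\omega_1)d\omega$ for $j=1,2$, and let
$\pi_j(r)=\int f_j(qr)F_p(dq)$ and $s_j(r)=\int f_j(qr)F_s(dq)$. Then
\[
a_L=c^2+\pi_1+(d-1)s_2,\qquad a_N=c^2+\pi_2+s_1+(d-2)s_2 .
\]
Each $f_j$ is positive on $(0,\infty)$, quadratic at zero and has a positive limit
at infinity. Thus $f_j(s)\asymp1\wedge s^2$ and $a_L\asymp a_N\asymp\kappa$. This
proves the first assertion.

Up to a constant factor, $f_2'(s)$ is the Bessel function
$s^{-d/2}J_{d/2+1}(s)$, which is $O(s\wedge s^{-3/2})$. So
$\int_0^s|f_2'|\le C(1\wedge s^2)$. Put
\[
a=c^2+\pi_2+(d-1)s_2,\qquad g=a_L-a,\qquad
\kappa_p(r)=\int(1\wedge q^2r^2)F_p(dq)=\int_0^r2s\gamma(s)ds .
\]
We have
\begin{equation}\label{3.2}
a\asymp\kappa,\qquad|g|\le C\kappa_p,\qquad\int_0^r|a'|\le C\kappa(r),\qquad
\int_0^r|\pi_2'|\le C\kappa_p(r).
\end{equation}
Now $\dv A=\int\sin(k\cdot z)F(dk)k$ is the gradient of
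$\pi_1+(d-1)\pi_2=g+d\,\pi_2$. So $\dv(mA)=0$ reads
\[
-(\log m)'=\frac{g'+d\,\pi_2'}{a_L}
=\Big(\log\frac{a_L}a\Big)'+\frac{g\,a'}{a\,a_L}+\frac{d\,\pi_2'}{a_L}.
\]
The first term on the right has a bounded primitive. Since $1/\kappa$ is
non-increasing, \eqref{3.2} gives
$\int|\pi_2'|/\kappa\le C\int\kappa_p'/\kappa$. Cutting $[r,\infty)$ at the points
where $\kappa$ doubles gives $\int_r^\infty|a'|/\kappa^2\le C/\kappa(r)$. By
Fubini's theorem, $\int\kappa_p|a'|/\kappa^2\le C\int\kappa_p'/\kappa$. Under our
hypothesis $\log m$ is therefore bounded. Then $\ell\asymp\kappa$. The radial part
of $L$ has scale density $r^{1-d}/\ell(r)$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{l3.2}
Assume {\rm(A)}. Then $L$ is transient if and only if $\I<\infty$.
\end{lemma}

\begin{proof}
We use the Dirichlet form criteria of Fukushima, Oshima and Takeda (2011, Sections
1.5 and 1.6). If $d=1$, then $F=0$. If $d\ge3$, then $\I<\infty$, and $L$ is
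transient because $A\ge c^2I$. Let $d=2$, $r_j=\exp(2^j)$ and
$\kappa_j=\kappa(r_j)$ for $j\ge0$. By monotonicity of $\kappa$, $\I$ is finite if
and only if
\begin{equation}\label{3.3}
\sum_j2^j(\det\kappa_j)^{-1/2}<\infty .
\end{equation}

Suppose the series diverges. Discard those $j\ge1$ for which the ratio of the
eigenvalues of $\kappa_j$ exceeds $r_{j-1}$. They have
$\det\kappa_j\ge c^4r_{j-1}$, so their contribution is finite. For the others put
$|z|_j=(\alpha_j\,z\cdot\kappa_j^{-1}z)^{1/2}$, where $\alpha_j$ is the smaller
eigenvalue. Then $|z|_j\le|z|\le r_{j-1}^{1/2}|z|_j$. Let $f_j$ be one on
$\{|z|_j\le r_{j-1}\}$, zero on $\{|z|_j\ge r_{j-1}^{3/2}\}$, and affine in
$\log|z|_j$ in between. Its gradient is supported in
$\{r_{j-1}\le|z|\le r_j\}$, where $A\le2\kappa_j$. Hence
$\cE(f_j)\le16\pi2^{-j}(\det\kappa_j)^{1/2}$. The $f_j$ are $\cE$-orthogonal, so
suitable convex combinations have arbitrarily small energy. All of these equal one
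on the unit disc. Thus $L$ is recurrent.

Suppose \eqref{3.3} holds. Write $F(dk)=e_ke_k^T\tr F(dk)$ with $e_k$ a unit
vector orthogonal to $k$. For $f\in C_c^\infty$ put
\[
\cE_k=\int(1-\cos k\cdot z)(e_k\cdot\nabla f)^2dz
=\frac12\int(e_k\cdot\eta)^2|\hat f(\eta+k)-\hat f(\eta)|^2\,\bar d\eta ,
\]
where $\bar d\eta=(2\pi)^{-2}d\eta$. The first expression shows that
$\cE_{nk}\le n^2\cE_k$ for integers $n\ge1$. The second then gives, for
$s\le n|k|/2$,
\begin{equation}\label{3.4}
\int_{|\eta|\le s}(e_k\cdot\eta)^2|\hat f|^2\,\bar d\eta
\le4n^2\cE_k+\frac{8s^2}{n^2|k|^2}\|\nabla f\|_2^2 .
\end{equation}
Let $\Sigma_j=\{r_{j+1}^{-4}<|\eta|\le r_j^{-4}\}$. We claim that
\begin{equation}\label{3.5}
\sum_j(1\wedge r_j^2|k|^2)\int_{\Sigma_j}(e_k\cdot\eta)^2|\hat f|^2\,\bar d\eta
\le C(\cE_k+|k|^2\|\nabla f\|_2^2).
\end{equation}
This is clear for $|k|>1/2$, so let $|k|\le1/2$. The terms with $r_j^2|k|\ge1$
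are bounded together by \eqref{3.4} with $n=1$ and $s=|k|^2$. For each other $j$,
use \eqref{3.4} with $n=\lceil r_j^{-2}|k|^{-1}\rceil$ and $s=r_j^{-4}$. That term
is then at most $r_j^{-2}(16\cE_k+8|k|^2\|\nabla f\|_2^2)$, and \eqref{3.5}
follows. Integrating it against $\tr F(dk)$ and using
$c^2\|\nabla f\|_2^2\le\cE(f)$, we get
\[
\sum_j\int_{\Sigma_j}(\eta\cdot\kappa_j\eta)|\hat f|^2\,d\eta\le C\cE(f).
\]
Also $\int_{\Sigma_j}(\eta\cdot\kappa_j\eta)^{-1}d\eta
=8\pi2^j(\det\kappa_j)^{-1/2}$. Take a non-zero Schwartz function $g\ge0$ with
$\hat g$ supported in $\{|\eta|\le r_0^{-4}\}$. By \eqref{3.3} and the Schwarz
inequality, $|\int fg|\le C\cE(f)^{1/2}$ for all $f$. Thus $L$ is transient.
\end{proof}

For compactly supported $\rho$, the first bound of the next lemma is due to Dunlap
and Gu (2022).

\begin{lemma}\label{l3.3}
Suppose that the flow is balanced and $L$ is transient, or that {\rm(C)} holds and
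$d\ge3$. Then
\begin{equation}\label{3.6}
\sup_t\hat w_t(0)<\infty,\qquad\int_0^\infty w_t(0)dt<\infty,\qquad
\lim_{T\to\infty}\frac1T\int_0^T\hat w_t(k)dt=0\quad(k\ne0).
\end{equation}
\end{lemma}

\begin{proof}
In the first case $\int m\,w_t=\int m\,\Phi$ gives the first bound, and transience
gives the second. Let $f(z)=\cos(k\cdot z)/m(z)$ and let $Z$ be the $L$-diffusion
with initial measure $m\Phi\,dz$, which we may normalize. Then
$\hat w_t(k)=\E f(Z_t)$. An integration by parts gives
$|\int mfg^2|\le2|k|^{-1}\|g\|_2\|\nabla g\|_2$. So the semigroup of $L+\alpha f$
has norm at most $e^{C\alpha^2T}$ on $L^2(m\,dz)$. For
$\alpha,\delta,\epsilon>0$ it follows that
\[
\PP\Big\{\int_0^Tf(Z_t)dt\ge\epsilon T,\ |Z_T|\le e^{\delta T}\Big\}
\le C\exp\{(-\alpha\epsilon+C\alpha^2+d\delta/2)T\}.
\]
The exponent is negative if $\alpha$ and then $\delta$ are small. Since
$\tr A(z)=o(|z|^2)$, we have $\E|Z_T|^2\le e^{o(T)}$ and hence
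$\PP\{|Z_T|>e^{\delta T}\}\to0$. As $f$ is bounded and $\hat w_t\ge0$, the third
assertion follows.

In the second case $A=A_\infty-\rho$ with $A_\infty=c^2I+\rho(0)$, and $w_t$ is a
Schwartz function, locally uniformly in $t$. Put
$y_T(k)=(k\cdot A_\infty k)\int_0^T\hat w_t(k)dt$ and let $F'$ be the density of
$F$. The Fourier transform of $\partial_tw=Lw$ gives
\[
\hat w_T+y_T=\hat\Phi+\mathcal Ky_T,\qquad
\mathcal Ky(k)=\int\frac{\eta\cdot F'(k-\eta)\eta}{\eta\cdot A_\infty\eta}\,
y(\eta)\,d\eta .
\]
All terms are non-negative. The norm of $\mathcal K$ on $L^1$ is
$\sup_\eta(\eta\cdot\rho(0)\eta)/(\eta\cdot A_\infty\eta)<1$, so
$\|y_T\|_1\le C$. The kernel of $\mathcal K$ is at most $c^{-2}\tr F'(k-\eta)$,
which is the sum of a bounded function and a function of integral at most $1/2$.
Hence $\|\hat w_T+y_T\|_\infty\le C+\frac12\|y_T\|_\infty$. Thus $\hat w_T$ is
bounded in $L^\infty$ and $y_T$ in $L^1\cap L^\infty$, uniformly in $T$. Since
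$|k|^{-2}$ is locally integrable, \eqref{3.6} follows.
\end{proof}

\section{Persistence and local extinction}

There are two causes of local extinction, branching and compression. We treat them
in turn and then prove the criterion.

\begin{lemma}\label{l4.1}
If the flow is balanced and $L$ is recurrent, or if $F$ is finite and $d\le2$,
then $N_\infty=0$ a.s.
\end{lemma}

\begin{proof}
In the first case take a non-zero continuous $\chi\ge0$ of compact support. Let $Z$
be the $L$-diffusion, let $T$ be an independent exponential time of rate $\alpha$,
and put $h(z)=\E_z\exp\{-\int_0^T\chi(Z_s)ds\}$. Then
$1-h=\int_0^\infty e^{-\alpha s}P_s(\chi h)ds$. It follows that $m(1-h)$ is
integrable and that $P_1h\le h+\int_0^1P_s(\chi h)ds$. By \eqref{2.4}, the bound
$v_{n+1}\le K_{-n-1,-n}v_n$ and the invariance of $m\,dz$,
\[
\E[mh,v_{n+1}]\le\E[mP_1h,v_n]\le\E[mh,v_n]+\|m\chi h\|_1\,e(n).
\]
On the other hand $\E[m(1-h),v_n]\le\|m(1-h)\|_1e(n)\to0$. Adding the two
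estimates and using Fatou's lemma, we get
\[
(\inf m)\,\E N_\infty^2\le[mh,\phi]+\|m\chi h\|_1\sum_ne(n).
\]
The sum is finite by Lemma \ref{l2.3}. By recurrence $h\downarrow0$ as
$\alpha\downarrow0$, so the right side tends to zero.

In the second case we argue as in Dawson (1977) and Xiong (2004). By Lemma
\ref{l2.2} we may use the ordinary SDSM, for which $\E K_{-t,0}$ is a Gaussian
kernel of covariance $t(c^2I+\rho(0))$. If $\E N_\infty=2\epsilon>0$, there is $M$
with $\E\int_{|x|\le M\sqrt t}v_t\,dx\ge\epsilon$ for all $t\ge1$. Then
$e(t)\ge t^{-d/2}/C$, which contradicts Lemma \ref{l2.3}.
\end{proof}

As for directed polymers (Carmona and Hu, 2002), the martingale $U$ will be shown
to vanish by bounding the overlap in \eqref{2.3} from below.

\begin{lemma}\label{l4.2}
If {\rm(B)} holds and $\int_1^\infty r\gamma(r)\kappa(r)^{-1}dr=\infty$, then
$U_t\to0$ a.s.
\end{lemma}

\begin{proof}
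Let $p=C_0+4$ and $\Psi(x)=(x-1)_+^p$. For $R>0$ put
\[
h_R(z)=\frac{\kappa(R)}{\ell(R)}\,m(r)\,\Psi(x),\qquad r=|z|,\quad x=r/R .
\]
For $x\ge1$, Lemma \ref{l3.1} gives $x^{-C_0}\le\ell(r)/\ell(R)\le x^{C_0}$ and
$a_L(r)\le2x^2\kappa(R)$. Therefore
\[
h_R\ge\frac{\ell(r)}{\ell(R)}\frac{\Psi(x)}{2x^2},\qquad
L^*h_R=\frac{\kappa(R)}{R^2}\frac{\ell(r)}{\ell(R)}
\Big[\Psi''(x)+\frac{(d-1)a_N(r)}{x\,a_L(r)}\Psi'(x)\Big].
\]
Considering $x\le2$ and $x\ge2$ separately, we obtain the first two of the
inequalities
\begin{equation}\label{4.1}
L^*h_R\le C_1\frac{\kappa(R)}{R^2}(1+h_R),\qquad|z|^2\le CR^2(1+h_R),\qquad
h_{2R}\le\tfrac14h_R .
\end{equation}
The third holds because $\kappa(2R)\le4\kappa(R)$, $\ell(R)\le2^{C_0}\ell(2R)$ and
$\Psi(x/2)\le2^{-p}\Psi(x)$.

Suppose the conclusion fails. Then there are $M>U_0$ and $\epsilon>0$ such that
$M^{-1}<U_t<M$ for all $t$ with probability at least $2\epsilon$. Let
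$\tau=\inf\{t:U_t=M\}$ and $H_R(t)=\E\{[h_R,u_t];t<\tau\}$. By Lemma \ref{l2.1},
optional stopping and \eqref{4.1},
\[
H_R(t)\le H_R(s)+C_1\frac{\kappa(R)}{R^2}\int_s^t(M^2+H_R(s'))ds',\qquad s\le t .
\]
Let $R_n=2^nR_0$, where $R_0$ is the diameter of the support of $\phi$. Then
$H_{R_0}(0)=0$. Put $t_0=0$ and $t_{n+1}=t_n+R_n^2\log2/(C_1\kappa(R_n))$. If
$H_{R_n}(t_n)\le M^2$, Gronwall's inequality gives $H_{R_n}\le3M^2$ on
$[t_n,t_{n+1}]$, and then $H_{R_{n+1}}(t_{n+1})\le M^2$ by \eqref{4.1}. So these
bounds hold for all $n$.

Let $t\in[t_n,t_{n+1}]$. By \eqref{4.1} and Markov's inequality, with probability
at least $\epsilon$ we have $t<\tau$, $U_t>M^{-1}$ and $[|z|^2,u_t]\le CR_n^2$.
Here $C$ does not depend on $t$ or $n$. Since
$|\hat u_t(k)|^2\ge U_t^2-\frac12|k|^2[|z|^2,u_t]$, there is a fixed integer $j$
such that on this event $|\hat u_t(k)|^2\ge1/(2M^2)$ for all $|k|\le1/R_{n+j}$.
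Now \eqref{2.3} and the monotonicity of $\gamma$ and $\kappa$ give
\[
M^2\ge\E\<U\>_\tau\ge\frac\epsilon{2M^2}\sum_n(t_{n+1}-t_n)\gamma(R_{n+j})
\ge\frac1C\int_{R_j}^\infty\frac{r\gamma(r)}{\kappa(r)}\,dr=\infty ,
\]
a contradiction.
\end{proof}

A random measure is called {\it homogeneous} if its law is translation invariant
and its intensity is finite. Convergence below refers to the vague topology.

\begin{theorem}\label{t4.1}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}, and let $\I$ be given by \eqref{1.6}.
\begin{itemize}
\item[\rm(i)] If $\I=\infty$, then $X_t\to0$ in probability for every homogeneous
$X_0$.
\item[\rm(ii)] If $\I<\infty$ and $X_0=\beta\lambda$ with $\beta\ge0$, then the law
of $X_t$ converges to a translation invariant equilibrium $\Pi_\beta$. It has
intensity $\beta$ and locally finite second moments.
\end{itemize}
\end{theorem}

\begin{proof}
In case (C), $\kappa$ is bounded and $\int r\gamma(r)dr<\infty$, so $\I<\infty$
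means $d\ge3$. By Lemmas \ref{l3.1} and \ref{l3.2}, we see in all three cases that
Lemma \ref{l3.3} applies if $\I<\infty$, and that Lemma \ref{l4.1} or Lemma
\ref{l4.2} applies if $\I=\infty$.

(i) We have $N_\infty=0$. Let $\Theta$ be the sample intensity of $X_0$, that is,
its intensity given the translation invariant $\sigma$-algebra. By \eqref{2.1} and
Jensen's inequality, $\E e^{-\<\phi,X_t\>}\ge\E e^{-\Theta N_t}\to1$.

(ii) The measures $X_t$ have mean $\beta\lambda$, so their laws are tight. Also
$\E e^{-\<\phi,X_t\>}\to\E e^{-\beta N_\infty}$. Hence the laws converge. The limit
$\Pi_\beta$ is translation invariant by Lemma \ref{l2.2}. By \eqref{1.3} and
\eqref{2.5},
\[
\E\<\phi,X_t\>^2=\beta^2\hat w_t(0)+\sigma\beta\int_0^tw_s(0)ds ,
\]
which is bounded by \eqref{3.6}. So $\Pi_\beta$ has intensity $\beta$ and locally
finite second moments. Because the intensities are constant, the Laplace
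functionals converge at every non-negative integrable function. Letting
$t\to\infty$ in $\E e^{-\<\phi,X_{t+s}\>}=\E e^{-\<v_s,X_t\>}$, where $v_s$ is
independent of $X_t$, shows that $\Pi_\beta$ is an equilibrium.
\end{proof}

\begin{theorem}\label{t4.2}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}, and $\I<\infty$. Then the homogeneous
equilibria are exactly the mixtures of the laws $\Pi_\beta$ by distributions of
finite mean.
\end{theorem}

\begin{proof}
Let $g_\epsilon$ be an even smooth approximate identity of compact support. By
\eqref{2.4} and the continuity of $p_1(\cdot,0)$, the quantity
$\E\|(\delta_0)_1*g_\epsilon\|_2^2$ stays bounded as $\epsilon\to0$. So
$(\delta_0)_1$ a.s.\ has a density, and
$\omega(\epsilon):=\E\|(\delta_0)_1-(\delta_0)_1*g_\epsilon\|_1\to0$. Decompose the
flow $\psi$ at time $t-1$ and use Lemma \ref{l2.2}. This gives
$\E\|u_t-u_t*g_\epsilon\|_1\le\omega(\epsilon)\|\phi\|_1$ for $t\ge1$.

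Let $X_0$ be homogeneous with sample intensity $\Theta$, and put
$\Delta_t(\phi)=\E|\<u_t,X_0\>-\Theta U_t|$. Let $Y=(X_0*g_\epsilon)\wedge M$ have
sample intensity $\Theta'$. Then $\Theta'\uparrow\Theta$ as $M\uparrow\infty$. The
spectral measure $\Lambda$ of the stationary field $Y-\Theta'$ is finite and has no
atom at zero. By \eqref{2.5},
\[
\Delta_t(\phi)\le\big(\omega(\epsilon)\E\Theta+2\E(\Theta-\Theta')\big)\|\phi\|_1
+\Big(\int\hat w_t\,d\Lambda\Big)^{1/2}.
\]
It follows from \eqref{3.6} that $\Delta_t(\phi)\to0$ in Ces\`aro mean. This
extends to all $\phi\in L^1$, since $\Delta_t$ is a seminorm bounded by
$2\E\Theta\|\cdot\|_1$. Next, $K_{-t,-s}v_s-v_t$ is non-negative and its integral
has mean $\E N_s-\E N_t$. Therefore
\[
\E|\<v_t,X_0\>-\Theta N_t|\le\E\Delta_{t-s}(v_s)+2\E\Theta\,(\E N_s-\E N_t).
\]
Letting first $t$ and then $s$ tend to infinity, we see that the left side tends to
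zero in Ces\`aro mean. If the law of $X_0$ is an equilibrium, \eqref{2.1} now gives
$\E e^{-\<\phi,X_0\>}=\E e^{-\Theta N_\infty}$, with $\Theta$ independent of
$N_\infty$. This is the required mixture. The converse is clear.
\end{proof}

\section{Rescaled limits}

From now on $b=0$ and the initial measures are finite. We assume (B) and
\begin{itemize}
\item[(R)] $a_L$ is regularly varying at infinity with index $\xi\in(0,2)$, and
$a_N(r)/a_L(r)\to\nu$.
\end{itemize}
Put
\begin{equation}\label{5.1}
\zeta=2-\xi,\qquad D=1-\xi+(d-1)\nu .
\end{equation}
Condition (R) holds if $F_p$ and $F_s$ are multiples of $q^{-1-\xi}dq$ near zero,
not both null. In terms of the usual compressibility degree $\wp\in[0,1]$, one then
has $D=(d-\wp\xi^2)/(1+\wp\xi)$. For $\theta\ge1$ define
\[
T_\theta=\theta^2/a_L(\theta),\qquad
X_t^\theta(B)=T_\theta^{-1}X_{T_\theta t}(\theta B).
\]
By \eqref{1.2} and \eqref{1.3}, $X^\theta$ is a SDSM with the same $\sigma$, and
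with $c_\theta^2=c^2/a_L(\theta)$ and $S_\theta(z)=S(\theta z)/a_L(\theta)$. We
have $\tr S_\theta(z)\le C(1+|z|^2)$. As $\theta\to\infty$, we have $c_\theta\to0$
and, locally uniformly,
\[
S_\theta(z)\to S_\infty(z):=|z|^{\xi-2}\big[zz^T+\nu(|z|^2I-zz^T)\big].
\]
The facts on regular variation used here are in Bingham, Goldie and Teugels (1987,
Section 1.5).

Let $R$ be the non-negative diffusion given by
\begin{equation}\label{5.2}
dR_t=\zeta D\,dt+\zeta\sqrt{2R_t}\,dB_t ,
\end{equation}
absorbed at zero if $D\le0$. For $D>0$,
\begin{equation}\label{5.3}
\E e^{-\alpha R_t}=(1+\zeta^2t\alpha)^{-D/\zeta}
\exp\Big\{-\frac{\alpha R_0}{1+\zeta^2t\alpha}\Big\}.
\end{equation}

The limiting field is not Lipschitz, and for $D>0$ the limiting equations do not
determine the motion. We therefore compare different approximations directly. Take
two sequences of rescaled flows, with scales tending to infinity. They may come
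from different original flows with the same $\xi$ and $\nu$. Write their fields as
$g_n(x)W_t$ and $g_n'(x)W_t$, where $W$ is one cylindrical Brownian motion on a
Hilbert space $H$ and $g_n(x),g_n'(x):H\to\R^d$ are linear. We can arrange that
\begin{equation}\label{5.4}
g_n-g_n'\to0\quad\text{locally uniformly.}
\end{equation}
Indeed, on a finite set of points the two Gram matrices have the same limit, and so
do their square roots. Hence \eqref{5.4} holds on that set after orthogonal
transformations of $H$. The maps are equicontinuous, because their squared
increments are of the form $2\tr S_\theta(x-y)$. A diagonal argument gives
\eqref{5.4}.

Let $Y_n,Y_n'$ be particles in the two flows, with independent Brownian motions and
with starting points converging to $x,x'$. For fixed $t$, let $K_n,K_n'$ be the laws
of $Y_n(t),Y_n'(t)$ given $W$. Put $\chi_\epsilon(z)=e^{-|z|^2/\epsilon}$. Then
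$(\mu,\mu')_\epsilon=\iint\chi_\epsilon(y-y')\mu(dy)\mu'(dy')$ is an inner product,
and
\begin{equation}\label{5.5}
\E\chi_\epsilon(Y_n(t)-Y_n'(t))=\E(K_n,K_n')_\epsilon .
\end{equation}

\begin{lemma}\label{l5.1}
If the two flows are identical, or if $x=x'$, then $|Y_n-Y_n'|^\zeta$ converges in
law to $R$ started from $|x-x'|^\zeta$.
\end{lemma}

\begin{proof}
The coefficients have uniform linear growth. So the processes are tight and all
their moments are bounded on bounded time intervals. By \eqref{5.4}, a limit point
$Z$ of $Y_n-Y_n'$ is a martingale with $d\<Z\>=2S_\infty(Z)dt$. Choose smooth
functions $f_j$ vanishing near zero, with $0\le f_j'\le1$, $f_j'\to1$ on
$(0,\infty)$ and $0\le rf_j''(r)\le1/j$. Apply It\^o's formula to $f_j(|Z|^\zeta)$
and let $j\to\infty$. We get
\begin{equation}\label{5.6}
d|Z|^\zeta=1_{\{Z\ne0\}}\big(\zeta D\,dt+\zeta|Z|^{\zeta-2}Z\cdot dZ\big).
\end{equation}
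The martingale part has bracket $2\zeta^2|Z|^\zeta dt$. If $D\le0$, then $|Z|^\zeta$
is a non-negative supermartingale and is absorbed at zero, as required. If $D>0$, it
remains to show that $Z$ spends no time at zero.

Suppose first that the flows are identical. With $\ell,m$ as in \eqref{3.1}, the
radial function
\[
\Upsilon(r)=\int_0^r\frac{ds}{s^{d-1}\ell(s)}\int_0^sq^{d-1}m(q)\,dq
\]
satisfies $L\Upsilon=1$. By (R), $q^{d-1}m(q)$ is regularly varying with index
$D-1>-1$. Karamata's theorem, used twice, gives
$\Upsilon(r)\sim r^2/(\zeta D\,a_L(r))$. Hence $\Upsilon(\theta r)/T_\theta$
converges locally uniformly to $r^\zeta/(\zeta D)$, and it is bounded by $C(1+r^2)$.
Passing to the limit in Dynkin's formula, we get
$\E|Z_t|^\zeta=|Z_0|^\zeta+\zeta Dt$. Comparison with \eqref{5.6} gives
$\E\int_0^t1_{\{Z_s=0\}}ds=0$.

Now suppose $x=x'$. Apply the Schwarz inequality in \eqref{5.5} and use the case
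just proved. This gives
$\PP\{Z_t=0\}\le\E\exp\{-R_t^{2/\zeta}/\epsilon\}$ with $R_0=0$. For $t>0$ the right
side tends to zero with $\epsilon$.
\end{proof}

Let $P_t^{\theta,n}$ be the semigroup of $n$ particles in the rescaled flow.

\begin{lemma}\label{l5.2}
There are Markov semigroups $P_t^n$ on $(\R^d)^n$, depending only on $d,\xi,\nu$,
such that $P_t^{\theta,n}(x_\theta,\cdot)\to P_t^n(x,\cdot)$ weakly whenever
$\theta\to\infty$ and $x_\theta\to x$.
\end{lemma}

\begin{proof}
Take two sequences as above with $x=x'$. By \eqref{5.5} and Lemma \ref{l5.1}, the
means of $(K_j,K_j)_1$, $(K_j,K_j')_1$ and $(K_j',K_j')_1$ have the same limit. So
$\E(K_j-K_j',K_j-K_j')_1\to0$. The translates of $\chi_1$ span a dense subspace of
$C_0(\R^d)$, and the mean measures of $K_j,K_j'$ are tight. Hence
$\<f,K_j\>-\<f,K_j'\>\to0$ in probability for every bounded continuous $f$.

Particles are independent given $W$. Taking products over $n$ starting points, we
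see that any two limit points of $P_t^{\theta,n}(x_\theta,\cdot)$ agree, even for
different original flows. The convergence along all $x_\theta\to x$ implies that the
limit is weakly continuous in $x$ and satisfies the Chapman--Kolmogorov equation.
\end{proof}

Let $\Phi_{ij}$ be the operator which identifies the $i$th and $j$th variables of a
function.

\begin{theorem}\label{t5.1}
Assume {\rm(B)} and {\rm(R)}. If $X_0^\theta\to\mu$ in $M(\R^d)$, then $X^\theta$
converges in law in $C([0,\infty),M(\R^d))$ to a diffusion $X^\infty$. The
transition semigroup of $X^\infty$ depends only on $d,\sigma,\xi,D$. It is
determined by the moments $Q_t^n(f)=\E\<f,(X_t^\infty)^{\otimes n}\>$, which satisfy
\begin{equation}\label{5.7}
Q_t^n(f)=\<P_t^nf,\mu^{\otimes n}\>
+\sigma\sum_{i<j}\int_0^tQ_{t-s}^{n-1}(\Phi_{ij}P_s^nf)\,ds .
\end{equation}
For each $\alpha>0$, the process
$\alpha^{-\zeta}X^\infty_{\alpha^\zeta t}(\alpha\,\cdot)$ has the same semigroup.
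\end{theorem}

\begin{proof}
Differentiating \eqref{1.3} and averaging over $V$ shows that the moments of
$X^\theta$ satisfy \eqref{5.7} with $P^{\theta,n}$ in place of $P^n$. This is the
duality of Dawson, Li and Wang (2001). In particular, let $\phi$ be smooth and
constant outside a compact set, and let $G_\theta$ be the one-particle generator.
Then $\<\phi,X_t^\theta\>$ has drift $\<G_\theta\phi,X_t^\theta\>$. By \eqref{1.4},
the density of its bracket is at most
$C(\<1,X_t^\theta\>+\<1,X_t^\theta\>^2)$. The total mass is a Feller diffusion whose
coefficients do not depend on $\theta$. So these real processes are tight.

Take $0\le\phi\le1$, equal to zero on $\{|x|\le1\}$ and to one on $\{|x|\ge2\}$. Put
$\phi_r=\phi(\cdot/r)$ and $\epsilon=\|G_\theta\phi_r\|_\infty$. Then
$\limsup_\theta\epsilon\le Cr^{-\zeta}$, and
$\<\phi_r+\epsilon(T-t),X_t^\theta\>$ is a non-negative supermartingale on $[0,T]$.
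The maximal inequality gives compact containment. Hence $X^\theta$ is tight as
$\theta\to\infty$.

By Lemma \ref{l5.2} and induction on $n$, the moments of $X_t^\theta$ at $f_\theta$
converge to the solution of \eqref{5.7} at $f$ whenever the continuous functions
$f_\theta$ converge to $f$ boundedly and locally uniformly. The total mass has an
exponential moment, so these moments determine a law. Thus the transition
probabilities converge along every convergent sequence of initial states. It follows
that the limit kernels are weakly continuous and that the finite-dimensional
distributions converge to those of a Markov process. This process has continuous
paths and is strong Markov. The scaling property follows from
$T_{\alpha\theta}/T_\theta\to\alpha^\zeta$.
\end{proof}

\section{Carrying dimensions}

We now describe $X_t^\infty$ for a fixed $t>0$, conditionally on $X_t^\infty\ne0$.
By scaling we may take $t=1$.

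We use the genealogy of the superprocess given $V$; see Dawson and Perkins (1991) and
Le Gall (1999). On $\{X_1^\theta\ne0\}$, sample individuals independently from the
normalized population at time one. Let $Y_1,Y_2,\ldots$ be their ancestral paths.
Let $1-h_{ij}$ be the time at which the lines of $i$ and $j$ separate, and put
$h_{ij}=\infty$ if they belong to different families. Let $\mathcal T$ consist of the
total mass and the array $(h_{ij})$. It is independent of $V$, and its law does not
depend on $\theta$ when $X_0^\theta=\mu$. Given $\mathcal T$, two paths agree until
they separate and then move as two particles in the flow. We have $h_{ij}>0$ for
$i\ne j$. For $0<h\le1$, the relation $h_{ij}\le h$ has a mean number of classes at
most $C/h$, and
\begin{equation}\label{6.1}
\E\{\<1,X_1^\theta\>^2;\,h_{12}\in dh\}=C\,dh .
\end{equation}

By tightness we may pass to a joint limit along a subsequence, and we keep the same
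notation. In the limit the sample is exchangeable. Given $X_1^\infty$, the points
$Y_i(1)$ are independent with the normalized measure as their law. By Lemma
\ref{l5.1}, given $\mathcal T$, the process $|Y_i-Y_j|^\zeta$ is a copy of $R$
started from zero at time $1-h_{ij}$.

\begin{theorem}\label{t6.1}
If $D\le0$, then a.s.\ $X_t^\infty$ consists of finitely many atoms. If $D>0$, then
a.s.\ its support is compact and has upper box dimension at most $2-\xi$, and
$X_t^\infty$ charges no set of Hausdorff dimension less than $D\wedge(2-\xi)$.
\end{theorem}

\begin{proof}
If $D\le0$, all members of a family are at the same point, and there are finitely
many families. Let $D>0$. By \eqref{5.3}, given $\mathcal T$ the variable
$|Y_i(1)-Y_j(1)|^\zeta$ has a gamma law of shape $D/\zeta$ and scale
$\zeta^2h_{ij}$. Let $i_n(j)$ be the least $i$ with $h_{ij}\le2^{-n}$, where
$h_{jj}=0$. The mean number of different pairs $(i_n(j),i_{n+1}(j))$ is $O(2^n)$. By
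the Borel--Cantelli lemma, a.s.\ for all large $n$ and all $j$,
\[
|Y_{i_n(j)}(1)-Y_{i_{n+1}(j)}(1)|^\zeta\le Cn2^{-n},
\]
and $i_n$ takes at most $n^22^n$ values. For each $j$ we have $i_n(j)=j$ eventually.
So the sample, and hence the support, is covered by $n^22^n$ closed balls of radius
$C(n2^{-n})^{1/\zeta}$. This proves the upper bound.

For $\alpha<D\wedge\zeta$, \eqref{6.1} gives
\[
\E\{\<1,X_1^\infty\>^2|Y_1(1)-Y_2(1)|^{-\alpha};\,h_{12}\le1\}
=C\int_0^1h^{-\alpha/\zeta}dh<\infty .
\]
So the measure of each family has finite $\alpha$-energy. This proves the lower
bound.
\end{proof}

The second moment gives nothing more when $D<2-\xi$. However, it is dominated by
individuals which have been compressed much more than is typical. We discard these,
in the way Berestycki (2017) discards thick points of a Gaussian multiplicative
chaos.

\begin{theorem}\label{t6.2}
There is $\epsilon_0=\epsilon_0(d,\xi)>0$ with the following property. If
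$D\ge2-\xi-\epsilon_0$, then a.s.\ the support of $X_t^\infty$ has Hausdorff
dimension $2-\xi$, and $X_t^\infty$ charges no set of smaller dimension.
\end{theorem}

\begin{proof}
By Theorem \ref{t6.1} we may assume $\zeta/2\le D\le\zeta$. Then $\xi\le d-D\le d$.
Write $\tau=1-s$, and let $n_\tau$ be the centered Gaussian density of covariance
$\tau^{2/\zeta}I$. Before passing to the limit, attach to each individual the
martingale
\[
dM_i(s)=(n_\tau*\dv V^\theta)(Y_i(s),ds),\qquad M_i(0)=0,\quad s<1,
\]
where $V^\theta$ is the rescaled field. By \eqref{1.1},
\[
d\<M_1\>=(n_\tau*n_\tau*\dv\dv S_\theta)(0)\,ds,\qquad
d\<M_1,Y_1-Y_2\>=(n_\tau*\dv S_\theta)(Y_1-Y_2)\,ds .
\]
The derivatives can be put on $n_\tau$, so these relations hold in the limit with
$S_\infty$. We have $\dv S_\infty=\xi^{-1}(d-D)\nabla|z|^\xi$. The radial derivative
of $n_1*|\cdot|^\xi$ is positive for $r>0$. It is of order $r$ at zero and of order
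$r^{\xi-1}$ at infinity. Put $R=|Y_1-Y_2|^\zeta$. By scaling and \eqref{5.6},
\[
d\<M_1\>=\frac v\tau\,ds,\qquad d\<M_1,R\>=G\,ds,\qquad
G\ge\frac{c_0R}{R+\tau},
\]
where the constants $v$ and $1/c_0$ are bounded in terms of $d$ and $\xi$.

Condition on $\mathcal T$, with $h_{12}=h\le1$, and let $0<\delta<h$. For
$\eta\in(0,1)$ put
\[
\beta=\frac{52\eta}{c_0},\qquad p=\frac D\zeta+\frac{\zeta^2\eta}4,\qquad
f(x)=e^{-x/\zeta^2}(1+x)^{-\eta}.
\]
For $1-h\le s\le1-\delta$, let $x=R_s/(\tau+2\delta)$ and
\[
\Psi_s=e^{\beta(M_1(s)-M_1(1-h))}(\tau+2\delta)^{-p}f(x).
\]
Here $\tau+2\delta\le3\tau$ and $G\ge c_0x/(1+x)$. By It\^o's formula, the drift of
$\Psi$ is at most $\Psi/(\tau+2\delta)$ times
\begin{align*}
&\zeta^2x\frac{f''}f+(\zeta D+x+\beta G)\frac{f'}f+p+\frac32v\beta^2\\
&\qquad\le\frac{(9\eta-\beta c_0/4)x}{1+x}-\frac D\zeta-\frac{\zeta D\eta}{1+x}
+p+\frac32v\beta^2
\le-\frac{\zeta^2\eta}4+\frac32v\beta^2 .
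\end{align*}
Choose $\eta=\eta(d,\xi)$ so small that this is negative. Then
$\E(\Psi_{1-\delta}|\mathcal T)\le h^{-p}$. Apply \eqref{5.3} with
$\alpha=1/(\zeta^2\delta)$. It shows that the probability of $\{R_1\le\delta\}$,
given the past at time $1-\delta$, is at most $Ce^{-3x/(2\zeta^2)}\le Cf(x)$.

For $\epsilon,l>0$ let
\[
E_i=\{|M_i(s)|\le l+\epsilon\log(1/\tau)\text{ for all }s<1\}.
\]
Since $M_i$ is a Brownian motion run with the clock $v\log(1/\tau)$, the probability
of $E_i$ tends to one as $l\to\infty$. On $E_1$, the exponential factor in
$\Psi_{1-\delta}$ is at least $e^{-2\beta l}\delta^{2\beta\epsilon}$. Therefore
\[
\PP\{R_1\le\delta,\ E_1\,|\,\mathcal T\}\le C\delta^{-2\beta\epsilon}(\delta/h)^p .
\]
By \eqref{6.1}, for every $\alpha<\zeta((p\wedge1)-2\beta\epsilon)$,
\[
\E\{\<1,X_1^\infty\>^2|Y_1(1)-Y_2(1)|^{-\alpha};\,E_1,\ h_{12}\le1\}<\infty .
\]
By de Finetti's theorem, the sampled individuals $i$ of one family for which $E_i$
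occurs have a limiting empirical measure. We have just shown that it has finite
$\alpha$-energy. As $l\to\infty$, the sum of these measures over the families
increases to the normalized $X_1^\infty$. Letting $\epsilon\to0$, we conclude that
$X_1^\infty$ charges no set of dimension less than $\zeta\wedge(D+\zeta^3\eta/4)$.
Take $\epsilon_0=(\zeta^3\eta/4)\wedge(\zeta/2)$.
\end{proof}

The dimension does leave the value $2-\xi$ before the atomic phase is reached.

\begin{theorem}\label{t6.3}
If $0<D\le1/2$, then a.s.\ $X_t^\infty$ is carried by a set of Hausdorff dimension at
most $C/\log(1/D)$, where $C$ depends only on $d$ and $\xi$.
\end{theorem}

\begin{proof}
For $j\ge0$ put $t_j=1-D^j$, and partition $\R^d$ into cubes of side
$D^{(j+1)/\zeta}$, indexed by $\mathbb Z^d$. We call them cubes of level $j$. Before
passing to the limit, release an auxiliary particle at time $t_j$ from the center of
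each such cube. These particles move in the same flow with their own Brownian
motions, and we include them in the joint limit. Given $X_1^\infty$ and the auxiliary
particles, $Y_1(1)$ still has the normalized $X_1^\infty$ as its law. So it suffices
to find a set of the stated dimension which is determined by the auxiliary particles
and a.s.\ contains $Y_1(1)$.

Let $W_j$ be the particle released from the cube of level $j$ containing $Y_1(t_j)$.
By Lemma \ref{l5.1}, given the past at time $t_j$, the process $|Y_1-W_j|^\zeta$ is a
copy of $R$ started below $d\,D^{j+1}$. Put
$\Lambda_j=D^{-j-2}|Y_1(t_{j+1})-W_j(t_{j+1})|^\zeta$, and let $\E_j$ denote the
conditional expectation at time $t_j$. Since $D^j/2\le t_{j+1}-t_j\le D^j$,
\eqref{5.3} gives
\[
\E_j(1-e^{-\Lambda_j})\le CD\log(1/D),\qquad\E_j\Lambda_j\le C/D .
\]
The second bound and Jensen's inequality give
$\E_j\log^2(e+\Lambda_j)\le C\log^2(1/D)$. The first bound controls the probability
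of $\{\Lambda_j>1\}$. By the Schwarz inequality,
$\E_j\log(1+\Lambda_j)\le C$, uniformly in $D$.

Let $z_j\in\mathbb Z^d$ be the difference of the indices of the cubes of level $j+1$
containing $Y_1(t_{j+1})$ and $W_j(t_{j+1})$. Then
$|z_j|\le\Lambda_j^{1/\zeta}+\sqrt d$. By the strong law for martingales, there is
$C_2=C_2(d,\xi)$ such that a.s.\ for all large $n$,
\begin{equation}\label{6.2}
\sum_{j<n}\log(1+|z_j|)\le C_2n .
\end{equation}
The number of sequences satisfying \eqref{6.2} is at most
\[
\Big(e^{(d+1)C_2}\sum_{z\in\mathbb Z^d}(1+|z|)^{-d-1}\Big)^n=:e^{C_3n}.
\]
Given the auxiliary particles, the initial cube and $z_0,\ldots,z_{n-1}$ determine
$W_0,\ldots,W_n$ successively. Moreover, $\E|Y_1(1)-W_n(1)|^\zeta\le CD^n$, so a.s.\
$|Y_1(1)-W_n(1)|^\zeta\le n^2D^n$ for all large $n$.

For a cube $Q$ of level zero, let $E_n(Q)$ be the union of the closed balls of radius
$(n^2D^n)^{1/\zeta}$ about the points $W_n(1)$ obtained from $Q$ and the sequences
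satisfying \eqref{6.2}. There are at most $e^{C_3n}$ such balls. The set
$\bigcup_Q\liminf_nE_n(Q)$ a.s.\ contains $Y_1(1)$, and its Hausdorff dimension is at
most $\zeta C_3/\log(1/D)$.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Berestycki, N. (2017). An elementary approach to Gaussian multiplicative chaos.
{\it Electron. Commun. Probab.} {\bf 22}, no. 27.

Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). {\it Regular Variation}.
Cambridge University Press.

Carmona, P. and Hu, Y. (2002). On the partition function of a directed polymer in a
Gaussian random environment. {\it Probab. Theory Related Fields} {\bf 124}, 431--457.

Chen, Z.-Q., Ren, Y.-X. and Zhao, G. (2026). Persistence and local extinction for
superprocesses in random environments. arXiv:2604.20094.

Dawson, D.A. (1977). The critical measure diffusion process. {\it Z. Wahrsch. Verw.
Gebiete} {\bf 40}, 125--145.

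Dawson, D.A. and Hochberg, K.J. (1979). The carrying dimension of a stochastic measure
diffusion. {\it Ann. Probab.} {\bf 7}, 693--703.

Dawson, D.A., Li, Z. and Wang, H. (2001). Superprocesses with dependent spatial motion
and general branching densities. {\it Electron. J. Probab.} {\bf 6}, no. 25.

Dawson, D.A., Li, Z. and Zhou, X. (2004). Superprocesses with coalescing Brownian
spatial motion as large-scale limits. {\it J. Theoret. Probab.} {\bf 17}, 673--692.

Dawson, D.A. and Perkins, E.A. (1991). Historical processes. {\it Mem. Amer. Math.
Soc.} {\bf 93}, no. 454.

Dunlap, A. and Gu, Y. (2022). A quenched local limit theorem for stochastic flows.
{\it J. Funct. Anal.} {\bf 282}; arXiv:2105.07907.

E, W. and Vanden-Eijnden, E. (2000). Generalized flows, intrinsic stochasticity, and
turbulent transport. {\it Proc. Natl. Acad. Sci. USA} {\bf 97}, 8200--8205.

Fukushima, M., Oshima, Y. and Takeda, M. (2011). {\it Dirichlet Forms and Symmetric
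Markov Processes}, 2nd ed. De Gruyter.

Gaw\c edzki, K. and Vergassola, M. (2000). Phase transition in the passive scalar
advection. {\it Physica D} {\bf 138}, 63--90.

Hong, J., Xiong, J. and Xu, W. (2026). A phase transition and critical persistence for
superprocesses in random environments. arXiv:2611.36845.

Kraichnan, R.H. (1968). Small-scale structure of a scalar field convected by
turbulence. {\it Phys. Fluids} {\bf 11}, 945--953.

Kunita, H. (1990). {\it Stochastic Flows and Stochastic Differential Equations}.
Cambridge University Press.

Le Gall, J.-F. (1999). {\it Spatial Branching Processes, Random Snakes and Partial
Differential Equations}. Birkh\"auser.

Le Jan, Y. and Raimond, O. (2002). Integration of Brownian vector fields. {\it Ann.
Probab.} {\bf 30}, 826--873.

Skoulakis, G. and Adler, R.J. (2001). Superprocesses over a stochastic flow. {\it Ann.
Appl. Probab.} {\bf 11}, 488--543.

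Wang, H. (1998). A class of measure-valued branching diffusions in a random medium.
{\it Stochastic Anal. Appl.} {\bf 16}, 753--786.

Xiong, J. (2004). Long-term behavior for superprocesses over a stochastic flow.
{\it Electron. Commun. Probab.} {\bf 9}, 36--52.

Young, W.R., Roberts, A.J. and Stuhne, G. (2001). Reproductive pair correlations and
the clustering of organisms. {\it Nature} {\bf 412}, 328--331.

\endgroup
\end{document}
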